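\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.7,hscale=0.7]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbk}{\Bbbk}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dbb}[1]{[\![#1]\!]}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A short proof of the spectral decomposition of F-bundles}
\author{Claude}
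\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral decomposition theorem of Hinault, Yu, Zhang and Zhang writes a maximal F-bundle locally as a product, with one factor for each group of eigenvalues of the Euler operator.
We give a short self-contained proof which treats the formal and non-archimedean cases together.
A binomial series in the differential operator $\nabla_{u^2\partial_u}$ splits the bundle, and a Taylor series then splits the base.
The proof needs neither F-manifolds nor any order-by-order construction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}

The genus $0$ Gromov--Witten invariants of a smooth projective variety define a flat meromorphic connection, and F-bundles axiomatize such connections in formal and non-archimedean geometry.
Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY} obtain birational invariants, called atoms, by cutting this F-bundle into pieces.
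The cutting is done by the spectral decomposition theorem of Hinault, Yu, Zhang and Zhang \cite[Theorems 1.1 and 1.2]{HYZZ}.

The proof in \cite[\S 3]{HYZZ} has three stages.
The first develops an existence theory for systems of nonlinear partial differential equations and deduces a Frobenius theorem.
The second makes the base into an F-manifold, splits its tangent algebra, and integrates the splitting by means of the F-identity.
The third block-diagonalizes the connection by an infinite product of gauge transformations.
Each stage needs a further argument in the non-archimedean case, the longest being a double induction which bounds the infinite product.
The purpose of this paper is to replace these stages by two explicit series.

\subsection{Main results}

Let $\bbk$ be a field of characteristic $0$.
We work in one of two settings.
\begin{itemize}
\item \emph{Formal:} $B$ is the formal neighborhood of a rational point $b$ of a smooth $\bbk$-variety, and $\bbD_u=\operatorname{Spf}\bbk\dbb{u}$.
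\item \emph{Non-archimedean:} $\bbk$ is complete for a nontrivial absolute value which is trivial on $\bbQ$, $b$ is a smooth rational point of a $\bbk$-analytic space $B$, and $\bbD_u$ is the germ of the analytic $u$-line at $0$.
\end{itemize}
An \emph{F-bundle} over $B$ is a vector bundle $\cH$ on $B\times\bbD_u$ with a flat connection $\nabla$, meromorphic along $u=0$, for which $\cH$ is preserved by $\nabla_{u^2\partial_u}$ and by $\nabla_{u\xi}$ for all vector fields $\xi$ on $B$.
On the fiber $H\coloneqq\cH_{b,0}$, these operators induce endomorphisms $K$ and $\mu_b(v)$, where $v=\xi(b)$.
The F-bundle is \emph{maximal} at $b$ if it has a \emph{cyclic vector}, that is, an $h_b\in H$ for which $v\mapsto\mu_b(v)h_b$ is a bijection $T_bB\to H$.
It is \emph{maximal} if this holds at every point.
The \emph{product} of F-bundles $(\cH_i,\nabla_i)/B_i$ is $\bigoplus_i\pr_i^*(\cH_i,\nabla_i)$ over $\prod_iB_i$.

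\begin{theorem}[{Spectral decomposition, \cite[Theorems 1.1 and 1.2]{HYZZ}}]\label{thm:main}
Suppose that the F-bundle $(\cH,\nabla)/B$ is maximal at $b$, and that $H=\bigoplus_{i\in I}H_i$, where the $H_i$ are $K$-stable and the operators $K|_{H_i}$ have pairwise disjoint spectra in an algebraic closure of $\bbk$.
Then over a neighborhood $U$ of $b$ there is an isomorphism of $(\cH,\nabla)$ with a product of maximal F-bundles $(\cH_i,\nabla_i)/U_i$, which induces the given decomposition of $H$.
Here $U=B$ in the formal setting, and $U$ is an admissible open in the non-archimedean setting.
\end{theorem}

We reverse the order of \cite{HYZZ} and split the bundle before the base.
On a small polydisk, the differential operator $L=\nabla_{u^2\partial_u}$ is bounded and close to the constant matrix $K$.
The projector onto $H_i$ is a polynomial $p(K)$, so $p(L)$ is almost idempotent, and a binomial series corrects it to an idempotent $E$.
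A priori $E$ is only $\bbk$-linear.
A single commutator inequality shows that it commutes with functions and with the connection in every direction (Proposition \ref{prop:projector}).

For each summand, we then consider the vector fields on $B$ along which its connection has no pole.
By flatness they are closed under the Lie bracket, and this observation replaces the theory of F-manifolds.
Taylor's formula along these vector fields gives both the coordinates on $U_i$ and a basis in which the summand is pulled back from $U_i$ (Proposition \ref{prop:descent}).

\subsection{Related works}

Theorem \ref{thm:main} is due to \cite{HYZZ}, and is quoted from there in \cite[Theorem 4.1]{KKPY} and \cite[Theorem 4.11]{CKK}.
We use no result of \cite{HYZZ}, and we do not discuss its theorems on framings.
The decomposition of complex F-manifolds is due to Hertling \cite[Theorem 2.11]{Hertling}; see \cite{CKPZ} for a recent use of his argument in the formal setting.

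The formal splitting of a connection according to the spectrum of its leading term is classical, see \cite{Wasow,Levelt}, and see \cite{Seidel,PS} for the quantum connection.
Treating a connection as a bounded operator on an ultrametric Banach space, also over a trivially valued field, is a method of Robba and Kedlaya, see \cite{Kedlaya}.

Both of our series are known.
Formula \eqref{eq:E} is the standard one for lifting idempotents, as in the work of Fedosov \cite{Fedosov} and Cuntz--Quillen \cite{CQ}.
Formula \eqref{eq:Taylor} is the projector onto horizontal sections used by Katz \cite{Katz}.
The choice of commuting vector fields which precedes it is a standard step in proofs of the Frobenius theorem.
That step, and the descent of a connection along directions without poles, also occur in \cite[\S 3]{HYZZ}.
What we have not seen elsewhere is the construction of the horizontal projector by applying \eqref{eq:E} to the operator $L$ itself, with the inequality \eqref{eq:key}, and the resulting direct route to Theorem \ref{thm:main}.

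\section{Basic definitions}

In this section, we set up a local notation which covers both settings.

\subsection{Rings of power series}

In the formal setting we give $\bbk$ the trivial absolute value.
Thus $\bbk$ is always complete and ultrametric, and nonzero integers have absolute value $1$.
Let $t=(t_1,\dots,t_n)$.
For $0<r<1$ put
\[
\Bigl\lVert\sum f_{\alpha,k}\,t^\alpha u^k\Bigr\rVert_r\coloneqq\sup_{\alpha,k}\,\abs{f_{\alpha,k}}\,r^{\abs\alpha+k},
\qquad
A_r\coloneqq\{f\in\bbk\dbb{t,u}:\norm f_r<\infty\}.
\]
Each $A_r$ is an ultrametric Banach algebra.
Let $A\coloneqq\bigcup_rA_r$, and let $R\subset A$ consist of the series independent of $u$.
These are the local rings of all formal power series in the formal setting, and of convergent power series in the non-archimedean setting.

We also write $\norm\cdot_r$ for the maximum norm on $A_r^m$, and for the operator norm of a bounded $\bbk$-linear endomorphism of $A_r^m$.
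The \emph{order} of a series is the least total degree of its monomials.
The following facts are immediate from the definition.
\begin{enumerate}[label=(N\arabic*)]
\item We have $\norm{\partial_{t_j}}_r\le r^{-1}$ and $\norm{u^2\partial_u}_r\le r$.
\item If $f\in A$ has order at least $d$, then $\norm f_r=O(r^d)$ as $r\to0$.
\item If the orders of the $f_k$ tend to infinity, then the formal sum satisfies $\norm{\sum f_k}_r\le\sup\norm{f_k}_r$.
\end{enumerate}

\begin{lemma}[Inverse function theorem]\label{lem:coordinates}
Let $z_1,\dots,z_n\in R$, with each $z_j-t_j$ of order at least $2$.
Then $z$ is a system of coordinates: the substitution $f(t,u)\mapsto f(z,u)$ is an automorphism of $A$ and of $R$.
\end{lemma}

\begin{proof}
By (N2) there is a constant $C$ such that $\norm{z_j-t_j}_r\le Cr^2<r$ for small $r$.
Then $\norm{z^\alpha-t^\alpha}_r\le Cr^{\abs\alpha+1}$ for all $\alpha$.
By (N3), the substitution differs from the identity of $A_r$ by an operator of norm at most $Cr<1$, so the geometric series inverts it.
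\end{proof}

\subsection{Germs of F-bundles}

Since $b$ is smooth and rational, a choice of coordinates $t$ identifies the local rings of $B$ at $b$ and of $B\times\bbD_u$ at $(b,0)$ with $R$ and $A$.
Put $\Theta\coloneqq\bigoplus_jR\,\partial_{t_j}$.
The \emph{germ} of an F-bundle is then a finite free $A$-module $M$, with a flat connection $\nabla$ on $M[u^{-1}]$, such that $M$ is preserved by
\[
L\coloneqq\nabla_{u^2\partial_u}\qquad\text{and}\qquad\nabla_{u\xi}\quad(\xi\in\Theta).
\]
The operator $L$ induces $K$ on the fiber $H=M/(t,u)M$.
Let $\mu(\xi)$ be the $R$-linear endomorphism of $M/uM$ induced by $\nabla_{u\xi}$.
The $\mu(\xi)$ commute with each other, because $[\nabla_{u\xi},\nabla_{u\zeta}]=u\nabla_{u[\xi,\zeta]}$.

The \emph{pole-free directions} of $M$ form the $R$-module
\[
\cF(M)\coloneqq\{\xi\in\Theta:\nabla_\xi M\subset M\}=\{\xi\in\Theta:\mu(\xi)=0\}.
\]
It is closed under the Lie bracket, because $\nabla_{[\xi,\zeta]}=[\nabla_\xi,\nabla_\zeta]$.

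\section{Spectral decomposition}

In this section, we construct horizontal projectors (\S\ref{sec:projector}), remove pole-free directions (\S\ref{sec:descent}), and combine the two to prove the theorem (\S\ref{sec:proof}).
Throughout, $M$ is the germ of an F-bundle.
Maximality is assumed only in \S\ref{sec:proof}.

\subsection{Horizontal projectors}\label{sec:projector}

\begin{proposition}\label{prop:projector}
Let $p$ be a polynomial over $\bbk$ such that $e\coloneqq p(K)$ is idempotent.
Then $e$ lifts to an $A$-linear idempotent $E$ of $M$ which commutes with $\nabla$.
\end{proposition}

\begin{proof}
Identify $M$ with $A^m$ by a basis whose image in $H$ diagonalizes $e$, and view $K$ and $e$ as constant matrices, so that $\norm e_r\le1$.
For small $r$, the operators $L$ and $\nabla_{u\partial_{t_j}}$ are bounded on $A_r^m$.
The difference $L-K$ is the sum of $u^2\partial_u$ and a matrix vanishing at the origin, so $\norm{L-K}_r=O(r)$ by (N1) and (N2).
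Hence $P\coloneqq p(L)$ satisfies $\norm{P-e}_r=O(r)$.
Since $\norm L_r$ stays bounded as $r\to0$, the Leibniz rule $[L^k,Y]=\sum_{a+c=k-1}L^a[L,Y]L^c$ gives a constant $C$, independent of small $r$, such that
\[
\norm{[P,Y]}_r\le C\,\norm{[L,Y]}_r\quad\text{for every bounded operator $Y$ on $A_r^m$}.
\]
Fix $r$ so small that $\norm{P-e}_r<1$ and $Cr<1$, and drop it from the notation for norms.

We have $\norm P\le1$ and $\norm{P-P^2}<1$, so we can define a bounded $\bbk$-linear operator
\begin{equation}\label{eq:E}
E\coloneqq\tfrac12+\bigl(P-\tfrac12\bigr)\bigl(1-4(P-P^2)\bigr)^{-1/2}
=P+(2P-1)\sum_{k\ge1}\binom{2k-1}{k}(P-P^2)^k .
\end{equation}
From $(2P-1)^2=1-4(P-P^2)$ we get $(2E-1)^2=1$, that is, $E^2=E$.
Moreover $E$ is a limit of polynomials in $P$ with integer coefficients.
So it commutes with $L$, it has norm at most $1$, and the Leibniz rule gives $\norm{[E,Y]}\le\norm{[P,Y]}$ for all bounded $Y$.

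Now let $X$ be any bounded operator, and take $Y=[E,X]$.
Since $E$ is idempotent we have $Y=[E,[E,Y]]$, and therefore
\begin{equation}\label{eq:key}
\norm{[E,X]}\le\norm{[E,Y]}\le C\,\norm{[L,Y]}=C\,\norm{[E,[L,X]]}.
\end{equation}
Iterating, we obtain $\norm{[E,X]}\le C^k\norm{\ad_L^kX}$ for all $k$, where $\ad_L=[L,\cdot\,]$.
We apply this when $X$ is multiplication by some $f\in A_r$, and when $X=\nabla_{u\partial_{t_j}}$.
The Leibniz rule for $\nabla$ and flatness give, respectively,
\[
\ad_L^kf=(u^2\partial_u)^k(f),\qquad
\ad_L^k\nabla_{u\partial_{t_j}}=k!\,u^k\,\nabla_{u\partial_{t_j}}.
\]
In both cases $\norm{\ad_L^kX}\le r^k\norm X$.
As $Cr<1$, we conclude that $[E,X]=0$.

Thus $E$ is a matrix with entries in $A_r$ which commutes with $L$ and all $\nabla_{u\partial_{t_j}}$.
These commutation relations are identities between matrices, so they hold on all of $M$.
Finally, evaluation at the origin $A_r^m\to H$ is continuous and intertwines $L$ with $K$.
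Hence it intertwines $P$ with $e$, and by \eqref{eq:E} also $E$ with $e$.
\end{proof}

\subsection{Descent along pole-free directions}\label{sec:descent}

\begin{proposition}\label{prop:descent}
Divide the coordinates into two groups, $t=(x,y)$.
Assume that $\cF(M)$ is a direct summand of $\Theta$ whose fiber at $b$ is spanned by the $\partial_{y_a}$.
Then there are functions $z_j\in R$, with $z_j-x_j$ of order at least $2$, and a basis of $M$ in which
\begin{equation}\label{eq:normal-form}
\nabla=d+u^{-1}\sum_jT_j(z,u)\,dz_j+u^{-2}\,W(z,u)\,du .
\end{equation}
Here $T_j$ and $W$ are matrices over $A$ which, in the coordinates $(z,y,u)$, do not depend on $y$.
\end{proposition}

\begin{proof}
By Nakayama's lemma, $\xi\mapsto(\xi(y_a))_a$ is an isomorphism from $\cF(M)$ onto $\bigoplus_aR$.
So $\cF(M)$ has a basis
\[
\xi_a=\partial_{y_a}+\sum_jc_{aj}\,\partial_{x_j},\qquad c_{aj}(0)=0 .
\]
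The bracket of two of the $\xi_a$ lies in $\cF(M)$ and kills all the $y$-coordinates, so it is zero.
By flatness, the operators $D_a\coloneqq\nabla_{\xi_a}$ on $M$ commute.

Choose a basis of $M$.
Then $D_a$ is the sum of $\xi_a$ and a matrix over $A$, so $\norm{D_a}_r\le r^{-1}$ for small $r$, by (N1) and (N2).
For $s\in M$ put
\begin{equation}\label{eq:Taylor}
\Pi(s)\coloneqq\sum_\alpha\frac{(-y)^\alpha}{\alpha!}\,D^\alpha s .
\end{equation}
Since $\alpha!$ has absolute value $1$, every term has norm at most $\norm s_r$, so $\Pi(s)\in M$ by (N3).
Since $\xi_a(y_c)=\delta_{ac}$, the series for $D_a\Pi(s)$ telescopes to $0$.
Also $\Pi(s)$ and $s$ agree at $y=0$.
Hence $\Pi$ turns the chosen basis into a basis killed by all the $D_a$.

The same construction, with $\xi_a$ acting on $R$ in place of $D_a$, gives functions
\[
z_j\coloneqq\sum_\alpha\frac{(-y)^\alpha}{\alpha!}\,\xi^\alpha(x_j)=x_j-\sum_ay_ac_{aj}+\cdots\in R
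\]
killed by all the $\xi_a$.
Each $z_j-x_j$ has order at least $2$, so $(z,y)$ is a system of coordinates by Lemma \ref{lem:coordinates}, and in these coordinates $\xi_a=\partial_{y_a}$.
In the new basis and coordinates, the connection form has no $dy$-terms.
Flatness then says that its coefficients $T_j$ and $W$ are killed by all the $\partial_{y_a}$, so they do not depend on $y$.
\end{proof}

\subsection{Decomposition of maximal F-bundles}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be the germ of $(\cH,\nabla)$.
The characteristic polynomials of the $K|_{H_i}$ are pairwise coprime, so the projector $e_i$ of $H$ onto $H_i$ is a polynomial in $K$.
Let $E_i$ be its lift from Proposition \ref{prop:projector}.
Then $M_i\coloneqq E_iM$ is the germ of an F-bundle with fiber $H_i$, and $M=\bigoplus_iM_i$ by Nakayama's lemma.

Next we compute the pole-free directions of $M_i$.
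Lift a cyclic vector $h_b$ to $h\in M/uM$.
By Nakayama's lemma again, the map
\[
\eta\colon\Theta\longrightarrow M/uM,\qquad\xi\longmapsto\mu(\xi)h
\]
is an isomorphism.
A vector field $\xi$ lies in $\cF(M_i)$ if and only if the endomorphism $\mu(\xi)E_i=E_i\mu(\xi)$ of $M/uM$ vanishes.
This endomorphism commutes with every $\mu(\zeta)$, and every element of $M/uM$ has the form $\mu(\zeta)h$.
So it vanishes if and only if it kills $h$.
Thus $\cF(M_i)$ is the kernel of the surjection $E_i\eta\colon\Theta\to M_i/uM_i$.
The target is free, so $\cF(M_i)$ is a direct summand of $\Theta$, with fiber $\bigoplus_{j\ne i}\eta_b^{-1}(H_j)$ at $b$.

After a linear change, the coordinates fall into groups $t=(t^{(i)})_{i\in I}$ such that the coordinate vector fields of the $i$-th group span $\eta_b^{-1}(H_i)$ at $b$.
Apply Proposition \ref{prop:descent} to each $M_i$, with $x=t^{(i)}$ and with $y$ the remaining coordinates.
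We obtain functions $z^{(i)}$, and a basis of $M_i$ in which the connection form \eqref{eq:normal-form} involves only $z^{(i)}$ and $u$.
By Lemma \ref{lem:coordinates}, $z=(z^{(i)})_{i\in I}$ is a system of coordinates.
It identifies the germ of $B$ with a product $\prod_iB_i$, where $B_i$ has coordinates $z^{(i)}$.
Formula \eqref{eq:normal-form} defines an F-bundle $(\cH_i,\nabla_i)$ over $B_i$ whose pullback is $M_i$, so $M$ is the product of these F-bundles.

Since $z$ and $t$ agree to first order, the tangent space of $B_i$ at the origin is $\eta_b^{-1}(H_i)$.
For $v$ in this space we have $\mu_b(v)e_ih_b=e_i\eta_b(v)=\eta_b(v)$.
Hence $e_ih_b$ is a cyclic vector, and $(\cH_i,\nabla_i)$ is maximal at the origin.
This finishes the formal case.

In the non-archimedean case, the coordinate change, the change of basis, their inverses and the connection matrices consist of finitely many convergent series.
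So the isomorphism is defined over a small polydisk $U=\prod_iU_i$ in the coordinates $z$.
Maximality of $(\cH_i,\nabla_i)$ follows from the invertibility of a determinant which is nonzero at the origin, so it holds on all of $U_i$ after shrinking.
\end{proof}

\begin{example}[Euler's series]
Let $B$ be a point and $L=u^2\partial_u+\left(\begin{smallmatrix}1&u\\0&0\end{smallmatrix}\right)$.
Here $K$ is idempotent, and we can take $P=L$.
Then $E=\left(\begin{smallmatrix}1&g\\0&0\end{smallmatrix}\right)$ with $u^2g'+g=u$, that is, $g=\sum_{k\ge0}(-1)^kk!\,u^{k+1}$.
This series diverges over $\bbC$, where the bound $\norm{u^2\partial_u}_r\le r$ fails.
\end{example}

\begin{remark}[Weaker hypotheses]
Two hypotheses can be relaxed with almost no change to the proof.
\begin{enumerate}[wide]
\item The absolute value need not be trivial on $\bbQ$.
This was used only to bound \eqref{eq:Taylor}.
If the residue characteristic is $\ell>0$, put $\theta=\abs\ell$, so that $\abs{\alpha!}\ge\theta^{\abs\alpha}$.
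The term of index $\alpha$ has order at least $\abs\alpha$, so its norm at radius $\theta r$ is still at most $\norm s_r$.

\item Suppose only that $\eta_b$ is surjective, which is the over-maximal case of \cite{HYZZ}.
We still have $\cF(M_i)=\ker(E_i\eta)$.
Write $T_bB=\ker\eta_b\oplus\bigoplus_iV_i$, where $\eta_b$ maps $V_i$ isomorphically onto $H_i$.
Use $V_i$ in place of $\eta_b^{-1}(H_i)$, and leave the group of coordinates belonging to $\ker\eta_b$ unchanged.
The germ of $B$ becomes $B'\times\prod_iB_i$, and the F-bundle is pulled back from a product of maximal F-bundles over $\prod_iB_i$.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{CKK}
L.~F. Cavenaghi, L.~Katzarkov and M.~Kontsevich,
\emph{$9\frac12$ lectures in atom theory}, arXiv:2612.15096.

\bibitem{CKPZ}
L.~F. Cavenaghi, L.~Katzarkov, D.~Pomerleano and Z.~Zhang,
\emph{An atomic approach to Shokurov's conic-bundle conjecture}, arXiv:2610.41174.

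\bibitem{CQ}
J.~Cuntz and D.~Quillen,
\emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995), 251--289.

\bibitem{Fedosov}
B.~Fedosov,
\emph{Deformation quantization and index theory}, Akademie Verlag, Berlin, 1996.

\bibitem{Hertling}
C.~Hertling,
\emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge Tracts in Mathematics 151, Cambridge University Press, 2002.

\bibitem{HYZZ}
T.~Hinault, T.~Y. Yu, C.~Zhang and S.~Zhang,
\emph{Decomposition and framing of F-bundles and applications to quantum cohomology}, arXiv:2411.02266.

\bibitem{Katz}
N.~M. Katz,
\emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem{KKPY}
L.~Katzarkov, M.~Kontsevich, T.~Pantev and T.~Y. Yu,
\emph{Birational invariants from Hodge structures and quantum multiplication}, arXiv:2508.05105.

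\bibitem{Kedlaya}
K.~S. Kedlaya,
\emph{Good formal structures for flat meromorphic connections, I: Surfaces}, Duke Math. J. \textbf{154} (2010), 343--418; arXiv:0811.0190.

\bibitem{Levelt}
A.~H.~M. Levelt,
\emph{Jordan decomposition for a class of singular differential operators}, Ark. Mat. \textbf{13} (1975), 1--27.

\bibitem{PS}
D.~Pomerleano and P.~Seidel,
\emph{The quantum connection and its mod $p$ reduction}, arXiv:2606.28256.

\bibitem{Seidel}
P.~Seidel,
\emph{$P$-adic splittings of the quantum connection}, arXiv:2503.00500.

\bibitem{Wasow}
W.~Wasow,
\emph{Asymptotic expansions for ordinary differential equations}, Interscience, New York, 1965.

\end{thebibliography}

\end{document}
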